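\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\Prob}{\operatorname{\mathsf{P}}}
\newcommand{\I}{\mathsf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the approximation theorem for\\ Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shamov's approximation theorem states that subcritical Gaussian
multiplicative chaoses converge in $L^1$ if the fields converge, the
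covariance kernels converge in measure, and the total masses are uniformly
integrable. We show by an elementary example that this statement is false.
We identify the missing hypothesis, which is necessary as well as
sufficient, and give a short self-contained proof of the corrected theorem.
The missing hypothesis holds automatically once the fields are multiplied by
any constant in $(0,1)$. In particular, the application to mollified
logarithmic fields remains valid.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The object of interest}

Let $X$ be a sequence of independent standard Gaussian variables, let
$(\T,\mu)$ be a probability space, and let $Y:\T\to\ell^2$. The field
$\ip{X}{Y(t)}$ has covariance $K(t,s)=\ip{Y(t)}{Y(s)}$, and its normalized
exponential is the random measure
\begin{equation}\label{eq:explicit}
M_Y(dt)=\exp\Bigl[\ip{X}{Y(t)}-\tfrac12\|Y(t)\|^2\Bigr]\mu(dt).
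\end{equation}
Gaussian multiplicative chaos (GMC) extends \eqref{eq:explicit} to sequences
$Y(t)$ that are not square summable. We ask when $Y_n\to Y$ implies
$M_{Y_n}\to M_Y$.

Kahane \cite{Kahane} treated martingale approximations. For logarithmic
fields, Robert and Vargas \cite{RV} proved convergence in law of convolution
approximations, and Berestycki \cite{Ber} gave an elementary proof of
convergence in probability based on thick points. Junnila and Saksman
\cite{JS} compared two approximations with boundedly differing covariances
on a doubling metric space, assuming that one of them has a nonatomic limit.
All these arguments use special structure. The statement for arbitrary
fields is due to Shamov \cite{Sh}.

\subsection{Approximation}

Let $M_{Y_n}$ be subcritical GMCs with expectation $\mu$ and covariance
kernels $K_n$; the definitions are recalled in Section~\ref{sec:setup}.
Consider the following hypotheses.
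\begin{itemize}
\item[(H1)] The total masses $M_{Y_n}[\T]$ are uniformly integrable.
\item[(H2)] $\ip{Y_n}{\xi}\to\ip{Y}{\xi}$ in $\mu$-measure for every
$\xi\in\ell^2$.
\item[(H3)] $K_n\to K$ in $\mu\otimes\mu$-measure, where $K$ is the kernel
of $Y$.
\end{itemize}
The main theorem of \cite{Sh}, Theorem 25 there, makes two assertions. The
first is that (H1) and (H2) imply the existence of $M_Y$. The second is that
(H1)--(H3) imply
\begin{equation}\label{eq:conv}
\int f\,dM_{Y_n}\to\int f\,dM_Y\quad\text{in }L^1,
\qquad\text{for every }f\in L^1(\mu).
\end{equation}

Our aim was a simpler proof of this theorem. \emph{It cannot be proved as
stated, because the second assertion is false.} Theorem~\ref{thm:counter}
gives a counterexample with $Y=0$ in which every $Y_n$ is bounded and
finite-dimensional. We have not found this failure recorded in the
literature.

We prove the first assertion as stated, and the second under one further
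hypothesis: the covariance of two points sampled from $M_{Y_n}$ itself must
not escape to $+\infty$. Given (H1) and (H2), this hypothesis together with
(H3) is \emph{equivalent} to \eqref{eq:conv} (Theorem~\ref{thm:main}). The
corrected theorem therefore covers every case in which the original
conclusion is true. Under (H1)--(H3) alone we obtain $M_{cY_n}\to M_{cY}$
for all $0<c<1$ (Corollary~\ref{cor:strict}).

\subsection{Randomized shifts and the method}

The argument in \cite{Sh} extracts a limit in law on an extended probability
space, and then tries to show that this limit is a function of $X$. It
obtains the kernel from Wick calculus and the Maurey--Nikishin factorization
theorem. We need none of these steps. One inequality, Lemma~\ref{lem:key},
bounds the distance from a GMC to its finite-dimensional projection. One
expansion of a square, \eqref{eq:square}, constructs the kernel, and the
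same expansion proves that our hypotheses are necessary. Apart from standard
measure theory and martingale convergence, we use only the Cameron--Martin
formula.

The framework of randomized shifts is Shamov's. Lemma~\ref{lem:shift} is
\cite[Theorem 17, Corollary 18]{Sh}, and Lemma~\ref{lem:cont} is a uniform
version of \cite[Lemmas 29, 35]{Sh}; we include their proofs, which are
essentially his. Lemma~\ref{lem:kernel} is a version of
\cite[Corollary 20, Lemma 34]{Sh} with a different proof. The idea of
inserting a bounded function of the mass into the shift formula is from
\cite[Claim 33]{Sh}. Close in spirit to Lemma~\ref{lem:key} is the modified
second moment method of Gorodetsky and Wong \cite{GW}, who estimate a damped
difference of two approximations by a change of measure. Comparison with a
martingale approximation is also used in \cite{Ber,JS}.

The total mass in our counterexample is the likelihood ratio of the sparse
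normal mixture studied by Ingster \cite{Ing} and by Donoho and Jin
\cite{DJ}. The example was suggested by the critical two-dimensional
directed polymer, whose limit is not a GMC and is asymptotically independent
of the disorder \cite{CSZ,CD}.

\subsection{Organization of the paper}

\begin{itemize}
\item Section~\ref{sec:setup} contains the definitions and the shift formula.
\item Section~\ref{sec:results} states the results and treats logarithmic
kernels.
\item Section~\ref{sec:counter} gives the counterexample. It can be read on
its own.
\item Section~\ref{sec:proof} proves the corrected theorem, and ends by
locating the error in \cite{Sh}.
\end{itemize}

\subsection{Notation and standard assumptions}

We take $H=\ell^2\subset\RR^\infty$, with basis $(e_i)$, and write $P_k$ for
the projection onto the first $k$ coordinates. The law of $X$ on
$\RR^\infty$ is $\gamma$. The Cameron--Martin formula
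\cite[Theorem 14.1]{Janson} says that, for $\xi\in H$ and measurable
$F\ge0$,
\[
\E F(X+\xi)=\E e^{\ip{X}{\xi}-\|\xi\|^2/2}F(X).
\]
The probability space $(\T,\mu)$ is standard, and $\tau$ is a point of $\T$
with law $\mu$, independent of $X$. The symbols $\Prob$ and $\E$ refer to
the pair $(X,\tau)$. \emph{We abbreviate $X+Y(\tau)$ to $X+Y$.} We write
$M[f]$ for $\int f\,dM$, and $\iint g$ for the integral of $g$ against
$\mu\otimes\mu$. Numbered references to \cite{Sh} follow its arXiv version
of March 2016.

\section{The setup}\label{sec:setup}

\subsection{The definition of a GMC}

A \emph{generalized $H$-valued function} $Y$ is a continuous linear map
$\xi\mapsto\ip{Y}{\xi}$ from $H$ to $L^0(\mu)$. We identify it with the
$\RR^\infty$-valued function $Y(t)=(\ip{Y(t)}{e_i})_i$.

\begin{defn}[\cite{Sh}]
A \emph{subcritical GMC} associated to $Y$, with expectation $\mu$, is a
random finite measure $M=M(X,dt)$ on $\T$ such that $\E M=\mu$ and, for each
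$\xi\in H$,
\begin{equation}\label{eq:def}
M(X+\xi,dt)=e^{\ip{Y(t)}{\xi}}M(X,dt)\quad\text{a.s.}
\end{equation}
We call $Y$ a \emph{randomized shift} if the law of $X+Y$ is absolutely
continuous with respect to $\gamma$.
\end{defn}

\subsection{The shift formula}

\begin{lem}\label{lem:shift}
A subcritical GMC associated to $Y$, with expectation $\mu$, exists if and
only if $Y$ is a randomized shift. It is then unique, and it is
characterized by
\begin{equation}\label{eq:shift}
\E\int F(X,t)\,M(X,dt)=\E F(X+Y,\tau)\qquad\text{for all measurable }F\ge0.
\end{equation}
\end{lem}

\begin{proof}
Let $M$ be such a GMC, let $\xi\in P_kH$, and let $A\subset\T$ be a set on
which $P_kY$ is bounded. By Cameron--Martin and \eqref{eq:def},
\[
\E e^{\ip{X}{\xi}}M[A]
=e^{\|\xi\|^2/2}\int_Ae^{\ip{Y}{\xi}}d\mu
=\E e^{\ip{X+Y}{\xi}}\I_A(\tau)<\infty.
\]
Uniqueness of Laplace transforms gives \eqref{eq:shift} for
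$F(x,t)=g(P_kx)\I_A(t)$, and a monotone class argument gives it for all $F$.

Formula \eqref{eq:shift} says that $\gamma(dx)M(x,dt)$ is the law of
$(X+Y,\tau)$. By disintegration, it has a solution $M$ exactly when $Y$ is a
randomized shift, and the solution is unique. This solution has expectation
$\mu$. It also satisfies \eqref{eq:def}, since Cameron--Martin and
\eqref{eq:shift}, each used twice, give
\begin{align*}
\E\int F(X,t)\,M(X+\xi,dt)
&=\E e^{\ip{X}{\xi}-\|\xi\|^2/2}\int F(X-\xi,t)\,M(X,dt)\\
&=\E e^{\ip{X+Y}{\xi}-\|\xi\|^2/2}F(X+Y-\xi,\tau)\\
&=\E e^{\ip{Y(\tau)}{\xi}}F(X+Y,\tau)\\
&=\E\int F(X,t)\,e^{\ip{Y(t)}{\xi}}M(X,dt).\qedhere
\end{align*}
\end{proof}

We denote this GMC by $M_Y$ and its total mass by $Z_Y$. By
\eqref{eq:shift}, $Z_Y$ is the density of the law of $X+Y$ with respect to
$\gamma$. If $Y$ takes values in $H$, then $M_Y$ is given by
\eqref{eq:explicit}. This applies in particular to $P_kY$. Taking
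$F(x,t)=g(P_kx)f(t)$ in \eqref{eq:shift}, for $Y$ and for $P_kY$, we get
\begin{equation}\label{eq:mart}
M_{P_kY}[f]=\E\bigl[M_Y[f]\bigm|P_kX\bigr]
\xrightarrow[k\to\infty]{L^1}M_Y[f],\qquad f\in L^1(\mu).
\end{equation}

\subsection{The covariance kernel}

For randomized shifts $U$ and $V$ we set
\[
K^k_{UV}(t,s):=\ip{P_kU(t)}{P_kV(s)},\qquad
K_{UV}:=\lim_{k\to\infty}K^k_{UV},
\]
with the limit taken in $\mu\otimes\mu$-measure. Lemma~\ref{lem:kernel}
shows that it exists. The kernel of $Y$ is $K_{YY}$.

\begin{rem}\label{rem:HS}
This agrees with the definition in \cite{Sh}. There $Y$ is viewed as a
bounded operator $A:H\to L^2(\mu')$ for some $\mu'\sim\mu$, and the kernel
is that of the Hilbert--Schmidt operator $AA^*$. Now $K^k_{YY}$ is the
kernel of $AP_kA^*$, and
\[
\|AA^*-AP_kA^*\|_{\mathrm{HS}}=\|(1-P_k)A^*A(1-P_k)\|_{\mathrm{HS}}\to0.
\]
\end{rem}

\section{Main results}\label{sec:results}

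\subsection{A counterexample}

\begin{thm}\label{thm:counter}
There are bounded finite-dimensional functions $Y_n:\T\to H$ that satisfy
{\upshape(H1)--(H3)} with $Y=0$, and for which
\[
\inf_n\E|Z_{Y_n}-1|>0.
\]
Since $M_0=\mu$, the conclusion \eqref{eq:conv} fails for $f=1$.
\end{thm}

\subsection{Approximation}

For a randomized shift $Y$ with kernel $K$, and for $L\ge1$, put
\[
\Theta_L(Y):=\int_{\{s\,:\,K(\tau,s)>L\}}e^{K(\tau,s)}M_Y(X,ds).
\]
The missing hypothesis is
\begin{itemize}
\item[(H4)] $\displaystyle\lim_{L\to\infty}\limsup_{n\to\infty}
\E\bigl[1\wedge\Theta_L(Y_n)\bigr]=0$.
\end{itemize}
Under (H1), it is equivalent to $(M_{Y_n}\otimes M_{Y_n})\{K_n>L\}\to0$ in
probability, as first $n\to\infty$ and then $L\to\infty$; see
Section~\ref{sub:remark}.

\begin{thm}\label{thm:main}
Let $Y_n$ be randomized shifts and $Y$ a generalized $H$-valued function,
satisfying {\upshape(H1)} and {\upshape(H2)}. Then $Y$ is a randomized
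shift. Moreover, \eqref{eq:conv} holds if and only if both {\upshape(H3)}
and {\upshape(H4)} hold.
\end{thm}

\begin{cor}\label{cor:strict}
Under {\upshape(H1)--(H3)}, for every $0<c<1$ and every $f\in L^1(\mu)$,
\[
M_{cY_n}[f]\to M_{cY}[f]\quad\text{in }L^1.
\]
Equivalently, {\upshape(H2)} and {\upshape(H3)} imply \eqref{eq:conv}
whenever, for some $a>1$, the $aY_n$ are randomized shifts with uniformly
integrable total masses.
\end{cor}

\subsection{Application to logarithmic kernels}

We check that \cite[Theorem 26]{Sh} survives. Let $\T\subset\RR^d$ be a
bounded domain, with normalized Lebesgue measure $\mu$. Let
$Y:H\to L^2(\mu)$ be bounded, with a square integrable covariance kernel
satisfying
\[
K(t,s)\le\alpha\log|t-s|^{-1}+O(1),\qquad 0<\alpha<2d.
\]
Let $\psi$ be a bounded, compactly supported probability density on $\RR^d$.
Put $\psi_\eps=\eps^{-d}\psi(\cdot/\eps)$, and define $Y_\eps:\T\to H$ by
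$\ip{Y_\eps}{\xi}=\psi_\eps*(\I_\T\ip{Y}{\xi})$.

\begin{cor}\label{cor:log}
$Y$ is a randomized shift, and $M_{Y_\eps}[f]\to M_Y[f]$ in $L^1$ as
$\eps\to0$, for every $f\in L^1(\mu)$.
\end{cor}

As in \cite{Sh}, we use two results of Kahane \cite{Kahane}. They are needed
only for this application.
\begin{itemize}
\item[(K1)] If $\beta<2d$, the total masses of the GMCs on $\T$ with
covariances $\beta\int_1^{1/\eps}e^{-u|t-s|}\,du/u$, $0<\eps<1$, are
uniformly integrable.
\item[(K2)] If two bounded continuous covariances satisfy $K'\le K''$
pointwise, then the total masses satisfy $\E\Phi(Z')\le\E\Phi(Z'')$ for
every convex $\Phi:\RR_+\to\RR_+$ of at most polynomial growth.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
The kernel $K_\eps$ of $Y_\eps$ is the convolution of $\I_{\T\times\T}K$
with $\psi_\eps\otimes\psi_\eps$. Mollification converges in $L^2$, so (H2)
and (H3) hold along any sequence $\eps\to0$. Also
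\[
K_\eps(t,s)\le\alpha\log\frac1{|t-s|\vee\eps}+O(1)
=\alpha\int_1^{1/\eps}e^{-u|t-s|}\frac{du}u+O(1).
\]
Indeed, if $|t-s|$ exceeds a large multiple of $\eps$, the points being
averaged are at distance at least $|t-s|/2$. Otherwise we rescale by $\eps$
and use that $\psi$ is bounded and the logarithm is locally integrable.

Choose $a>1$ with $a^2\alpha<2d$. Adding a constant to a covariance
multiplies the total mass by an independent lognormal variable, which
preserves uniform integrability. So (K1), and (K2) with $\Phi(x)=(x-r)_+$,
show that the $Z_{aY_\eps}$ are uniformly integrable. Now apply
Corollary~\ref{cor:strict}.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

\begin{proof}
Let $\T=[0,1]^\NN$, with product Lebesgue measure $\mu$. Define
\[
Y_n(t):=\lambda_n\sum_{i=1}^{n^3}\I\{t_i\le n^{-2}\}\,e_i,
\qquad\lambda_n^2:=\log(1+n).
\]

\emph{The fields and the kernels tend to zero.} Adding the variance and the
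squared mean of $\ip{Y_n}{\xi}$ gives
\[
\int\ip{Y_n}{\xi}^2d\mu
\le\lambda_n^2\bigl(n^{-2}+n^{3}n^{-4}\bigr)\|\xi\|^2\to0,
\]
which proves (H2). The kernel $K_n(t,s)$ vanishes unless $t_i\le n^{-2}$ and
$s_i\le n^{-2}$ for some $i\le n^3$. Hence
$(\mu\otimes\mu)\{K_n\ne0\}\le n^3n^{-4}\to0$, which proves (H3).

\emph{The masses are uniformly integrable.} The integral of
\eqref{eq:explicit} factorizes over the coordinates of $t$:
\[
Z_n:=Z_{Y_n}=\prod_{i=1}^{n^3}\bigl(1+n^{-2}(W_i-1)\bigr),
\qquad W_i:=e^{\lambda_nX_i-\lambda_n^2/2}.
\]
The $W_i$ are independent, with $\E W_i=1$, $\E W_i^2=1+n$ and
$\E W_i^3=(1+n)^3$. Thus $\E(W_i-1)^2=n$ and $\E(W_i-1)^3=n^3+3n^2$, and
\[
\E Z_n^2=(1+n^{-3})^{n^3}\ge2,\qquad
\E Z_n^3=(1+4n^{-3}+3n^{-4})^{n^3}\le e^7.
\]
The second bound proves (H1).

\emph{The masses do not tend to $1$.} Since $\E Z_n=1$, the first bound
gives $\E|Z_n-1|^2\ge1$. By Cauchy--Schwarz,
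\[
1\le\bigl(\E|Z_n-1|^2\bigr)^2\le\E|Z_n-1|\cdot\E|Z_n-1|^3
\le(e^7+1)\,\E|Z_n-1|.\qedhere
\]
\end{proof}

\begin{rem}
The introductory version of the theorem, \cite[Theorem 3]{Sh}, also asks
that $Y$ embed $H$ injectively in $L^2(\mu)$. To refute it, adjoin to $\T$
points $j=1,2,\dots$ of mass $2^{-j}$, and set $Y_n(j)=Y(j)=e_j$. All the
hypotheses hold, and \eqref{eq:conv} fails for the indicator of the original
space.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Outline}

By \eqref{eq:mart}, it is enough to show that
$D=M_{Y_n}[f]-M_{P_kY_n}[f]$ is small when $k$ and then $n$ are large. We
test $D$ against a bounded increasing function of itself. The shift formula
turns this into a comparison of the values of $D$ at $X+Y_n$ and at
$X+P_kY_n$. These values differ by an integral of $e^{K_n}-e^{K_n^k}$
against $M_{Y_n}$. Hypothesis (H3) controls this integral where $K_n\le L$,
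and (H4) controls the rest.

\subsection{Key lemmas and proof of Theorem \ref{thm:main}}

Call a family $\mathcal Y$ of generalized $H$-valued functions
\emph{uniformly integrable} if its members are randomized shifts and
$\{Z_Y:Y\in\mathcal Y\}$ is uniformly integrable. Since $Z_Y$ is the density
of $X+Y$, this is equivalent to $\omega(\delta)\to0$ as $\delta\to0$, where
\[
\omega(\delta):=\sup\bigl\{\E\varphi(X+Y):\
Y\in\mathcal Y,\ 0\le\varphi\le1,\ \E\varphi(X)\le\delta\bigr\}.
\]
A single randomized shift is a uniformly integrable family.

\begin{lem}\label{lem:cont}
Let $\mathcal Y$ be uniformly integrable.
\begin{itemize}
\item[\upshape(a)] The family of all $CY$, where $Y\in\mathcal Y$ and $C$ is
a diagonal operator with entries in $[-1,1]$, is uniformly integrable.
\item[\upshape(b)] Let $Y_n\in\mathcal Y$ converge to $Y$ in measure,
coordinate by coordinate. Then $Y$ is a randomized shift. If $F_n\to F$ in
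$\gamma$-measure, then $F_n(X+Y_n)\to F(X+Y)$ in probability.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:kernel}
For randomized shifts $U$ and $V$, the limit $K_{UV}$ exists and is finite
almost everywhere. Almost surely,
\begin{equation}\label{eq:expK}
M_V(X+U,ds)=e^{K_{UV}(\tau,s)}M_V(X,ds).
\end{equation}
\end{lem}

\begin{lem}\label{lem:key}
Let $Y$ be a randomized shift, and write $K=K_{YY}$ and $K^k=K^k_{YY}$. Let
$0\le f\le1$ and $D:=M_Y[f]-M_{P_kY}[f]$. Then, for every $L\ge1$,
\[
\E\bigl[|D|\wedge D^2\bigr]
\le2\E\bigl[1\wedge\Theta_L(Y)\bigr]+e^L\iint1\wedge|K-K^k|.
\]
\end{lem}

From now on, a kernel integrated against a GMC is evaluated at $(\tau,s)$,
and $s$ is the variable of integration. Since $\tau$ is independent of $X$
and $\E M_Y=\mu$, every measurable $g\ge0$ on $\T\times\T$ satisfies
\begin{equation}\label{eq:mean}
\E\int g\,dM_Y=\iint g,\qquad\text{and hence}\qquad
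\iint1\wedge g\le\E\Bigl[Z_Y\wedge\int g\,dM_Y\Bigr].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:cont}(b), $Y$ is a randomized shift. Write $K_n^k$ and
$K^k$ for the kernels of $P_kY_n$ and $P_kY$. By (H2), $K_n^k\to K^k$ in
measure for each $k$.

\emph{Sufficiency.} Assume (H3) and (H4). Every GMC here satisfies
$\E|M[f]|\le\|f\|_{L^1(\mu)}$, so by linearity and density we may assume
$0\le f\le1$. Put $D_{n,k}:=M_{Y_n}[f]-M_{P_kY_n}[f]$. By
Lemma~\ref{lem:key} and (H3),
\[
\limsup_n\E\bigl[|D_{n,k}|\wedge D_{n,k}^2\bigr]
\le2\limsup_n\E\bigl[1\wedge\Theta_L(Y_n)\bigr]+e^L\iint1\wedge|K-K^k|.
\]
Let $k\to\infty$ and then $L\to\infty$. Any random variable $D$ satisfies
$\E|D|\le b+\sqrt b$ with $b=\E[|D|\wedge D^2]$, so we obtain
\[
\lim_k\limsup_n\E|D_{n,k}|=0.
\]
For fixed $k$, the densities in \eqref{eq:explicit} for $P_kY_n$ converge in
$\gamma\otimes\mu$-measure to the density for $P_kY$, and all of them have
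integral $1$. By Scheff\'e's lemma, $M_{P_kY_n}[f]\to M_{P_kY}[f]$ in $L^1$.
Together with \eqref{eq:mart}, this proves \eqref{eq:conv}.

\emph{Necessity.} Assume \eqref{eq:conv}, so that $Z_{Y_n}\to Z_Y$ in $L^1$.
Let $C$ be diagonal, with entries in $[0,1]$. Expanding the square and using
\eqref{eq:expK} gives
\begin{align*}
\Delta_C(Y)&:=\int\bigl(e^{K/2}-e^{K_{CY,Y}/2}\bigr)^2dM_Y\\
&\phantom{:}=Z_Y(X+Y)+Z_Y(X+CY)-2Z_Y\bigl(X+\tfrac{1+C}2Y\bigr),
\end{align*}
and likewise for $Y_n$. So Lemma~\ref{lem:cont} gives two limits in
probability:
\[
\Delta_C(Y_n)\to\Delta_C(Y)\ \text{ as }n\to\infty,\qquad
\Delta_C(Y)\to0\ \text{ as }C\to1\text{ entrywise}.
\]

First take $C=1-1/L$. On $\{K_n>L\}$ the integrand of $\Delta_C(Y_n)$ is at
least $(1-e^{-1/2})^2e^{K_n}\ge e^{K_n}/7$. Hence
$\Theta_L(Y_n)\le7\Delta_{1-1/L}(Y_n)$, and (H4) follows.

Next take $C=P_k$. By \eqref{eq:mean} and (H1),
\[
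\limsup_n\iint1\wedge\bigl(e^{K_n/2}-e^{K_n^k/2}\bigr)^2
\le\E\bigl[Z_Y\wedge\Delta_{P_k}(Y)\bigr]\xrightarrow[k\to\infty]{}0.
\]
Since $K_n^k\to K^k$ and $K^k\to K$ in measure, it follows that
$e^{K_n/2}\to e^{K/2}$ in measure. This is (H3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strict}]
The shifts $cY_n$ satisfy (H1) by Lemma~\ref{lem:cont}(a), and they clearly
satisfy (H2) and (H3). Their kernels are $c^2K_n$. On $\{c^2K_n>L\}$ we have
$c^2K_n\le cK_n-(1/c-1)L$. So \eqref{eq:expK}, with $U=Y_n$ and $V=cY_n$,
gives
\[
\Theta_L(cY_n)\le e^{-(1/c-1)L}\int e^{cK_n}dM_{cY_n}
=e^{-(1/c-1)L}\,Z_{cY_n}(X+Y_n).
\]
Since $\gamma\{Z_{cY_n}>r\}\le1/r$, the last factor exceeds $r$ with
probability at most $\omega(1/r)$, where $\omega$ is the modulus of
$\{Y_n\}$. Therefore
\[
\E\bigl[1\wedge\Theta_L(cY_n)\bigr]\le re^{-(1/c-1)L}+\omega(1/r).
\]
Letting $L\to\infty$ and then $r\to\infty$ gives (H4) for $cY_n$, and
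Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Proof of Lemma \ref{lem:cont}}

\begin{proof}
(a) Given $\varphi$, put
$\tilde\varphi(x):=\E\varphi(Cx+\sqrt{1-C^2}\,X)$. Then
$\E\tilde\varphi(X)=\E\varphi(X)$ and
$\E\tilde\varphi(X+Y)=\E\varphi(X+CY)$. So enlarging the family does not
increase $\omega$.

(b) We have $X+Y_n\to X+Y$ in probability in $\RR^\infty$. For an open set
$O$, therefore,
\[
\Prob\{X+Y\in O\}\le\liminf_n\Prob\{X+Y_n\in O\}\le\omega(\gamma(O)).
\]
A $\gamma$-null set lies in open sets of arbitrarily small measure, so $Y$
is a randomized shift. We may add it to $\mathcal Y$.

Given $\delta>0$, choose a continuous $g$ with
$\gamma\{|F-g|>\delta\}<\delta$. For large $n$ we have
$\gamma\{|F_n-g|>2\delta\}<2\delta$. Hence each of $|F_n-g|(X+Y_n)$ and
$|F-g|(X+Y)$ exceeds $2\delta$ with probability at most $\omega(2\delta)$.
Since $g(X+Y_n)\to g(X+Y)$ in probability and $\delta$ is arbitrary, the
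claim follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:kernel}}

\begin{proof}
Write $M$, $Z$, $K^k$ for $M_V$, $Z_V$, $K^k_{UV}$. When $U$ has finitely
many nonzero coordinates, \eqref{eq:expK} follows from \eqref{eq:def} by
Fubini's theorem. Expanding a square therefore gives
\begin{multline}\label{eq:square}
\int\bigl(e^{K^k/2}-e^{K^l/2}\bigr)^2dM\\
=Z(X+P_kU)+Z(X+P_lU)-2Z\bigl(X+\tfrac{P_k+P_l}2U\bigr).
\end{multline}
By Lemma~\ref{lem:cont}, all three values of $Z$ tend to $Z(X+U)$ in
probability as $k,l\to\infty$. So \eqref{eq:square} tends to $0$ in
probability, and by \eqref{eq:mean} the sequence $e^{K^k/2}$ is Cauchy in
$\mu\otimes\mu$-measure. Replacing $U$ by $-U$ shows that $e^{-K^k/2}$ is
Cauchy as well. Hence $K^k$ converges in measure to a finite function $K$.

Pass to a subsequence along which $K^k\to K$ almost everywhere and,
almost surely, $e^{K^k(\tau,\cdot)/2}$ is Cauchy in $L^2(M)$. By
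\eqref{eq:mean}, almost surely $K^k(\tau,\cdot)\to K(\tau,\cdot)$ at
$M$-almost every point. Thus $e^{K^k}\to e^K$ in $L^1(M)$ almost surely. For
each measurable $A\subset\T$ it follows that
\[
M(X+P_kU)[A]=\int_Ae^{K^k}dM\to\int_Ae^KdM\quad\text{a.s.}
\]
By Lemma~\ref{lem:cont}, the left side tends to $M(X+U)[A]$ in probability.
Letting $A$ run over a countable generating algebra proves \eqref{eq:expK}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}

\begin{proof}
Let $G(x):=\max(-1,\min(x,1))$. Then $xG(x)=|x|\wedge x^2$ and
$G(x)-G(y)\le2\wedge(x-y)_+$. Regard $D$ as a function of $X$, and apply
\eqref{eq:shift} with $F(x,t)=f(t)G(D(x))$, once to $Y$ and once to $P_kY$.
Subtracting, we get
\begin{align*}
\E DG(D)&=\E f(\tau)\bigl[G(D(X+Y))-G(D(X+P_kY))\bigr]\\
&\le\E\Bigl[2\wedge\bigl(D(X+Y)-D(X+P_kY)\bigr)_+\Bigr].
\end{align*}
The points $X+Y$ and $X+P_kY$ have the same first $k$ coordinates, so
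$M_{P_kY}[f]$ takes the same value at both. Hence, by \eqref{eq:expK},
\[
D(X+Y)-D(X+P_kY)=\int f(s)\bigl(e^K-e^{K^k}\bigr)dM_Y.
\]
For real $u$ and $v$ we have
$(e^u-e^v)_+\le e^u\I\{u>L\}+e^L(1\wedge|u-v|)$. So the last integral is at
most
\[
\Theta_L(Y)+e^L\int\bigl(1\wedge|K-K^k|\bigr)dM_Y.
\]
The lemma now follows from \eqref{eq:mean}.
\end{proof}

\subsection{A remark on hypothesis (H4)}\label{sub:remark}

By \eqref{eq:expK}, $\Theta_L(Y)$ is the mass that $M_Y(X+Y)$ gives to
$\{s:K(\tau,s)>L\}$. So \eqref{eq:shift} yields
\[
\E\bigl[1\wedge\Theta_L(Y)\bigr]
=\E\int\bigl(1\wedge M_Y\{s:K(t,s)>L\}\bigr)M_Y(dt).
\]
With $N:=(M_Y\otimes M_Y)\{K>L\}$, the right side lies between
$\E[N/(1\vee Z_Y)]$ and $\E[Z_Y\wedge N]$. This proves the reformulation of
(H4) given in Section~\ref{sec:results}. Note also that
$\E\Theta_L(Y)=\iint e^K\I\{K>L\}$, so (H4) holds whenever the functions
$e^{K_n}$ are uniformly integrable on $\T\times\T$. In the counterexample
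they are only bounded in $L^1$.

Finally, we locate the error in \cite{Sh}. Lemma 39 there asserts that,
under (H1), the integral of $e^{K_n(\tau,\cdot)}$ against $M_{Y_n}$ over the
section $B_\tau$ of a set $B\subset\T\times\T$ is small in probability,
uniformly in $n$, when $(\mu\otimes\mu)[B]$ is small. With $B=\{K_n>L\}$,
this would make (H4) a consequence of (H1)--(H3), contradicting
Theorems~\ref{thm:counter} and~\ref{thm:main}.

The last step of the proof of that lemma concerns
$\E\int\I_{E_t}\,M_{Y_n}(dt)$, where $E_t=\{M_{Y_n}[B_t]>c\}$. It infers
that this quantity is small because each $\Prob[E_t]$ is small and the total
masses are uniformly integrable. That inference is valid for a single event,
but not for events that depend on $t$: the measure $M_{Y_n}$ may charge
exactly those $t$ for which $E_t$ occurs.

\begin{thebibliography}{99}

\bibitem{Ber}
N.~Berestycki.
An elementary approach to Gaussian multiplicative chaos.
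\emph{Electron. Commun. Probab.} 22, 2017. arXiv:1506.09113.

\bibitem{CD}
F.~Caravenna and A.~Donadini.
Enhanced noise sensitivity, 2D directed polymers and Stochastic Heat Flow.
arXiv:2507.10379, 2025.

\bibitem{CSZ}
F.~Caravenna, R.~Sun, and N.~Zygouras.
The critical 2d Stochastic Heat Flow is not a Gaussian multiplicative chaos.
\emph{Ann. Probab.} 51(6):2265--2300, 2023.

\bibitem{DJ}
D.~Donoho and J.~Jin.
Higher criticism for detecting sparse heterogeneous mixtures.
\emph{Ann. Statist.} 32(3):962--994, 2004.

\bibitem{GW}
O.~Gorodetsky and M.~D. Wong.
Multiplicative chaos measure for multiplicative functions: the $L^1$-regime.
arXiv:2503.10555, 2025.

\bibitem{Ing}
Yu.~I. Ingster.
Some problems of hypothesis testing leading to infinitely divisible
distributions.
\emph{Math. Methods Statist.} 6(1):47--69, 1997.

\bibitem{Janson}
S.~Janson.
\emph{Gaussian Hilbert Spaces}.
Cambridge University Press, 1997.

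\bibitem{JS}
J.~Junnila and E.~Saksman.
The uniqueness of the Gaussian multiplicative chaos revisited.
arXiv:1506.05099, 2015.

\bibitem{Kahane}
J.-P. Kahane.
Sur le chaos multiplicatif.
\emph{Ann. Sci. Math. Qu\'ebec} 9(2):105--150, 1985.

\bibitem{RV}
R.~Robert and V.~Vargas.
Gaussian multiplicative chaos revisited.
\emph{Ann. Probab.} 38(2):605--631, 2010.

\bibitem{Sh}
A.~Shamov.
On Gaussian multiplicative chaos.
\emph{J. Funct. Anal.} 270(9):3224--3261, 2016. arXiv:1407.4418.

\end{thebibliography}

\end{document}
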